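\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Split primes in circulant determinants]{Split primes in circulant determinants of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mossinghoff and Pinner proved that if $p^jm$ is an integer circulant determinant of order $p^t$, with $p\ge5$, $p\nmid m$ and $t<j<2t$, then $m$ is divisible by a product of $2t-j$ prime powers $q_i^{a_i}\equiv1\bmod p^i$. They asked whether one can take $q_i\equiv 1\bmod p^i$. We show that one can, and that this is best possible. We also obtain the sharp statements for $p=3$ and $p=2$. In particular, for $t\ge3$ the least power of $2$ above $1$ attained in order $2^t$ is $2^{2t-1}$. For $p\ge5$ we extend Tanner's perissads to every order $p^t$, and for every $j$ we find the exact power of $\log Y$ in the number of cofactors $m\le Y$ that fail to occur.
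\end{abstract}

\maketitle

\section{Introduction}

Taussky-Todd's circulant problem asks for the set $\cS(n)$ of determinants of $n\times n$ circulant matrices with integer entries. Laquer \cite{Laquer} and Newman \cite{Newman1} found that $\cS(n)$ contains $n^2\Z$ and the integers coprime to $n$. They also found that if $p^t\parallel n$, then an element divisible by the prime $p$ is divisible by $p^{t+1}$. For $n=p^t$ this leaves the values
\[ p^jm,\qquad p\nmid m,\quad t+1\le j\le 2t-1. \]
We fix $t\ge2$ and put $\zeta_i=e^{2\pi\sqrt{-1}/p^i}$. The elements of $\cS(p^t)$ are the numbers
\[ M(F)=F(1)\prod_{i=1}^tN_i(F),\qquad F\in\Z[x], \]
where $N_i(F)$ is the norm of $F(\zeta_i)$ from $\Q(\zeta_i)$ to $\Q$. In particular $\cS(p^t)$ is closed under multiplication.

Newman \cite{Newman2} excluded $p^{t+1}$ for $p\ge5$. Mossinghoff and Pinner \cite[Thm.~1.1]{MP} proved that, for odd $p$, the cofactor $m$ must be divisible by a product $\prod_{i=1}^{2t-j}q_i^{a_i}$ of prime powers $q_i^{a_i}\equiv1\bmod p^i$ with $a_i$ odd. The factor with $i=1$ is omitted when $p=3$ and $j=t+1$. They also determined $\cS(25)$ and $\cS(27)$; see \cite{MP27} for the present state of the problem for small groups. At the end of \cite[\S4]{MP} they asked whether $2t-j$ of the $N_i(F)$, or $t-2$ of them in the exceptional case, must have a prime factor that is itself $1\bmod p^i$.

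Our first theorem answers this and shows that nothing else restricts the position of these norms. For odd $p$ let
\[ I(F)=\{1\le i\le t\;:\;N_i(F)\text{ has a prime factor }q\equiv1\bmod p^i\}. \]

\begin{theorem}\label{thmodd}
Let $p$ be odd, $t+1\le j\le2t-1$ and $I\subseteq\{1,\dots,t\}$. There is an $F\in\Z[x]$ with $p^j\parallel M(F)$ and $I(F)=I$ if and only if
\begin{enumerate}[label=(\alph*)]
\item $|I|\ge 2t-j$, in the case that $p\ge5$ or $j>t+1$;
\item $|I\setminus\{1\}|\ge t-2$, in the case that $p=3$ and $j=t+1$.
\end{enumerate}
When this holds we can have $M(F)=p^j\prod_{i\in I}q_i$ with primes $q_i$ such that $p^i\parallel q_i-1$.
\end{theorem}

Thus in \cite[Thm.~1.1]{MP} we may take every $a_i=1$, and neither the number of primes nor any of the moduli can be increased. For example, $\cS(49)$ contains no number $7^32^a11^b$, although $2^3\equiv11^3\equiv1\bmod7$.

For $p=2$ and $t\ge3$, Kaiblinger \cite{Kaiblinger} showed that the even elements of $\cS(2^t)$ are multiples of $2^{t+2}$ and that $2^{2t-1}\Z\subseteq\cS(2^t)$. The set $\cS(16)$ was found by Y. and N.~Yamaguchi \cite{YY}. For $p=2$ we let $I(F)$ be the set of $2\le i\le t$ such that $N_i(F)$ has a prime factor $q$ with $q\equiv1\bmod 2^i$, or with $i\ge3$ and $q\equiv2^{i-1}-1\bmod2^i$.

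\begin{theorem}\label{thmtwo}
Let $p=2$, $t+2\le j\le2t-1$ and $I\subseteq\{2,\dots,t\}$. There is an $F\in\Z[x]$ with $2^j\parallel M(F)$ and $I(F)=I$ if and only if
\[ |I|+|I\cap\{2\}|\ge2t-1-j. \]
In particular, for $t\ge3$ the powers of $2$ in $\cS(2^t)$ are $1$ and the $2^j$ with $j\ge2t-1$.
\end{theorem}

Congruence conditions on the primes are not sufficient. By \cite[Thm.~1.2]{MP}, the primes that matter for $\cS(25)$ are Tanner's \emph{perissads}, a proper subset of the primes $1\bmod5$. We extend this notion to all $p^t$ with $p\ge5$. Let $C_i$ be the ray class group of $\Q(\zeta_i)$ modulo
\[ \ff_i=p^{t-i}(\zeta_1-1),\qquad 1\le i\le t. \]
Let $A_i$ be the direct summand of the $p$-part of $C_i$ on which the automorphisms of order dividing $p-1$ act through $\omega^{-1}$, where $\omega$ is the Teichm\"uller character. We call a prime $q$ a \emph{perissad of level $i$} (for the order $p^t$) if $q\equiv1\bmod p^i$ and the prime ideals above $q$ have nontrivial component in $A_i$.

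\begin{theorem}\label{thmper}
Let $p\ge5$.
\begin{enumerate}[label=(\alph*)]
\item If $p^j\parallel M(F)$ with $t+1\le j\le 2t-1$, then for at least $2t-j$ values of $i$ the norm $N_i(F)$ is divisible by a perissad of level $i$.
\item If $p\nmid m$, then $p^{2t-1}m^n\in\cS(p^t)$ for some $n\ge1$ if and only if $m$ is divisible by a perissad of some level.
\end{enumerate}
\end{theorem}

Comparing (b) with \cite[Thm.~1.2]{MP} shows that for order $25$ our perissads are Tanner's.

Finally we count the cofactors that fail. Using work of Odoni on norms of ideals in ray classes, Trafford \cite[Ch.~3, Thm.~31]{Trafford} showed that they have density zero; see the account by Panraksa \cite{Panraksa}, who proves an analogue for the noncyclic group of order $p^2$. Put
\begin{equation}\label{delta}
\lambda_0=0,\qquad \lambda_c=(t-c)p^{c-1}+\frac{p^{c-1}-1}{p-1},\qquad
\delta_j=\sum_{c=1}^{j-t}\frac{p^{-\lambda_{c-1}}-p^{-\lambda_c}}{\phi(p^{2t-j+c-1})}.
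\end{equation}
Let $\mathcal P_j$ be the set of primes that, for some $1\le c\le j-t$, are perissads of level $c$ and are $1\bmod p^{2t-j+c-1}$.

\begin{theorem}\label{thmcount}
Let $p\ge5$ and $t+1\le j\le2t-1$. The set $\mathcal P_j$ has density $\delta_j$. If $p^jm\in\cS(p^t)$ with $m$ squarefree and prime to $p$, then $m$ has a prime factor in $\mathcal P_j$. Moreover, there is a constant $\beta=\beta(p,t)$ such that for large $Y$
\[ \frac{Y}{(\log Y)^{\delta_j}}\ll\#\{1\le m\le Y:\ p\nmid m,\ p^jm\notin\cS(p^t)\}\ll\frac{Y(\log\log Y)^{\beta}}{(\log Y)^{\delta_j}}. \]
\end{theorem}

The smallest of the exponents is $\delta_{t+1}=(1-p^{1-t})/\phi(p^{t-1})$. So the number of multiples of $p^{t+1}$ up to $Y$ that are missing from $\cS(p^t)$ is $Y(\log Y)^{-\delta_{t+1}+o(1)}$. We do not obtain a closed-form test for an individual $m$, and Theorems \ref{thmper} and~\ref{thmcount} are proved only for $p\ge5$.

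The arguments of \cite{MP,Newman2} compare $F(\zeta_i)$ with its complex conjugate. We instead project its $p$-adic logarithm onto a single odd character, and compare the different $i$ by a residue computation. The main tool is the integral logarithm of Coleman \cite{Coleman,CS}, and the residue comes from the usual construction of the $p$-adic zeta function out of cyclotomic units. Behind the problem lies the class group of the integral group ring, studied by Kervaire and Murthy \cite{KM} and, with logarithmic methods, by Oliver \cite{Oliver}. Odd logarithmic coordinates modulo $p$ are also used in \cite{Panraksa}.

We prove Theorems \ref{thmodd} and~\ref{thmtwo} in Section~\ref{sec2}, Theorem~\ref{thmper} in Section~\ref{sec3}, and Theorem~\ref{thmcount} in Section~\ref{sec4}.

\section{Proof of Theorems \ref{thmodd} and \ref{thmtwo}}\label{sec2}

From now on
\[ k=j-t,\qquad r=2t-j=t-k. \]
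We write $\Z_p$ for the $p$-adic integers, $v$ for the valuation with $v(p)=1$, and $\log$ for the $p$-adic logarithm with $\log p=0$. Let $\pi_i=\zeta_i-1$ and $\Psi_\ell(x)=(x^\ell-1)/(x-1)$. For $b\in\Z_p^\times$ let $\sigma_b$ be the automorphism $\zeta_i\mapsto\zeta_i^b$. Put $d=1$ for odd $p$, $d=2$ for $p=2$, and $u=1+p^d$.

Let $\cR=\Z_p[[x-1]]$. We say that $F\in\cR$ has \emph{type} $k$ if
\[ F=U(x)(x-a),\qquad U\in\cR^\times,\quad a\in\Z_p,\quad v(a-1)=k\ge d. \]
By Weierstrass preparation this means that $F\bmod p$ has a simple zero at $x=1$ and $v(F(1))=k\geq d$. Each $F(\zeta_i)/\pi_i$ with $i\ge1$ is then a $p$-adic unit. For odd $p$ the first lemma is essentially \cite[Lem.~2.1]{MP}.

\begin{lemma}\label{shape}
If $F\in\Z[x]$ and $p^j\parallel M(F)$ with $1\le j\le2t-1$, then $F$ has type $j-t$, after replacing $F(x)$ by $F(-x)$ if necessary when $p=2$.
\end{lemma}

\begin{proof}
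We have $p\mid F(1)$. If $(x-1)^2\mid F\bmod p$, then $p^2\mid N_i(F)$ for all $i\ge d$, and so $j\ge2t$. Hence $F=U(x)(x-a)$ with $a\equiv1\bmod p$. When $p=2$, the substitution $x\mapsto-x$ preserves $M(F)$ and the $N_i(F)$ with $i\ge2$, and it lets us assume $a\equiv1\bmod4$. Now $p\parallel N_i(F)$ for all $i\ge1$, so $v(a-1)=j-t$.
\end{proof}

For $0\le i\le t$ the polynomial $E_i=(x^{p^t}-1)/\Phi_{p^i}(x)$ vanishes at each $\zeta_l$ with $0\le l\le t$ and $l\ne i$. Also $E_0(1)=p^t$, and $E_i(\zeta_i)=\ff_i$ for $i\ge1$.

\begin{lemma}\label{glue}
Suppose that $F_0\in\cR$ has type $k$, and that $\beta_i\in\Z[\zeta_i]$ satisfies $\beta_i\equiv F_0(\zeta_i)/\pi_i\bmod\ff_i$ for $1\le i\le t$. Then there is an $F\in\Z[x]$ such that $F(1)=p^k$ and each $N_i(F)$ is the norm of $\pi_i\beta_i$.
\end{lemma}

\begin{proof}
Choose $\ell>0$ prime to $p$ with $\ell F_0(1)\equiv p^k\bmod p^t$. Take a polynomial in $\Z[x]$ congruent to $\Psi_\ell F_0$ modulo $(p^t,x^{p^t}-1)$. By adding multiples of the $E_i$ we make its value $p^k$ at $1$ and $\Psi_\ell(\zeta_i)\pi_i\beta_i$ at $\zeta_i$. Finally $N_i(\Psi_\ell)=1$.
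\end{proof}

Write $b\in\Z_p^\times$ as $\omega(b)u^{s(b)}$, with $\omega(b)$ a root of unity and $s(b)\in\Z_p$. For $i\ge d$,
\[ \chi_i(b)=\omega(b)^{-1}\zeta_{i-d}^{\,s(b)} \]
is an odd primitive character modulo $p^i$. It is faithful, except that its kernel is $\{1,2^{i-1}-1\}$ when $p=2$ and $i\ge3$. So for every $p$, we have $i\in I(F)$ exactly when $N_i(F)$ has a prime factor $q$ with $\chi_i(q)=1$. For $z,y\in\Q_p(\zeta_i)$ with $y\neq0$ define
\[ R_i(z)=\frac{\sum_b\chi_i(b)^{-1}\sigma_b z}{\sum_b\chi_i(b)^{-1}\zeta_i^b},\qquad \rho_i(y)=R_i(\log y), \]
where $b$ runs over $(\Z/p^i\Z)^\times$. The map $R_i$ is $\Q_p$-linear, with $R_i(\zeta_i^n)=\chi_i(n)$ and $R_i(\sigma_bz)=\chi_i(b)R_i(z)$. In particular it vanishes on $\Q_p(\zeta_{i-1})$ and maps $\Z_p[\zeta_i]$ into $\Z_p[\zeta_{i-d}]$.

\begin{lemma}\label{vanish}
The restriction of $\rho_i$ to $\Q(\zeta_i)^\times$ is induced by a homomorphism on fractional ideals, and $\rho_i(\sigma_b\mathfrak a)=\chi_i(b)\rho_i(\mathfrak a)$. This homomorphism vanishes on $(\pi_i)$ and on the primes above any $q\ne p$ with $\chi_i(q)\ne1$.
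\end{lemma}

\begin{proof}
If $y$ is a unit of $\Z[\zeta_i]$ or $y=\pi_i$, then $\bar y/y$ is a root of unity. So $\rho_i(y)=\rho_i(\bar y)=-\rho_i(y)$, and $\rho_i(y)=0$. Thus $\rho_i$ is defined on principal ideals. It extends uniquely to all ideals because the class group is finite. If $\qq\mid q$ then $\sigma_q\qq=\qq$, so $(\chi_i(q)-1)\rho_i(\qq)=0$.
\end{proof}

Let $\Lambda=\Z_p[[X-1]]$. For $g\in\Lambda$ and $i\ge d$ put $g[i]=g(\zeta_{i-d})$, and let $\varphi_i=\Phi_{p^{i-d}}(X)$. We call a vector $(z_i)_{i\in K}$ \emph{interpolable} if some $g\in\Lambda$ has $g[i]=z_i$ for all $i\in K$.

Every $H\in\cR$ equals $\int_{\Z_p}x^b\,d\mu_H(b)$ for a $\Z_p$-valued measure $\mu_H$, and then
\begin{equation}\label{hat}
R_i(H(\zeta_i))=\widehat H[i],\qquad \widehat H=\int_{\Z_p^\times}\omega(b)^{-1}X^{s(b)}\,d\mu_H(b)\in\Lambda.
\end{equation}
For $U\in\cR^\times$ the series $\cL U=p^{-1}\log\bigl(U(x)^p/U(x^p)\bigr)$ lies in $\cR$, since $U(x)^p\equiv U(x^p)\bmod p$. As $R_i$ kills $\log U(\zeta_{i-1})$, we obtain
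\begin{equation}\label{units}
\rho_i(U(\zeta_i))=\widehat{\cL U}[i]\qquad(i\ge d).
\end{equation}
So units of $\cR$ give interpolable vectors. The next lemma shows how far a series of type $k$ can do the same.

\begin{lemma}\label{key}
Suppose that $F\in\cR$ has type $k$, that $K\subseteq\{d,\dots,t\}$, and that $(\rho_i(F(\zeta_i)))_{i\in K}$ is interpolable. If $p=3$ and $k=1$, suppose also that $1\notin K$. Then $|K|\le k$ if $d\in K$, and $|K|\le k+d-1$ if $d\notin K$.
\end{lemma}

\begin{proof}
We may assume $K\neq\emptyset$. Write $F=U(x)(x-a)$ and $\alpha=\log a$, so that $v(\alpha)=k$. Let $D=x\,d/dx$, and for $n\ge1$ let $L_n=D^n\log(x-1)\in\Q(x)$. For $i\ge d$ we have $v(\pi_i)<d$, so $\log(1+\zeta_i(e^\tau-1)/\pi_i)$ is a convergent power series on the disc $v(\tau)\ge d$. Putting $\tau=-\alpha$ gives
\begin{equation}\label{taylor}
\log(\zeta_i-a)=\alpha+\log\pi_i+\sum_{n\ge1}\frac{(-\alpha)^n}{n!}L_n(\zeta_i).
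\end{equation}

Let $\mu$ be the measure of $\cL\Psi_u$. The series $u^nL_n(x^u)-L_n(x)=D^n\log\Psi_u$ differs from $D^n\cL\Psi_u$ by a series in $x^p-1$. Hence \eqref{hat} gives
\[ (u^n\zeta_{i-d}-1)R_i(L_n(\zeta_i))=g_n[i],\qquad g_n=\int_{\Z_p^\times}b^n\omega(b)^{-1}X^{s(b)}\,d\mu(b). \]
We have $\Psi_u(1)=u$, and $\Psi_u=1$ at the other $p^d$th roots of unity. By Fourier inversion, $\mu(b+p^d\Z_p)=p^{-d}\log u$ whenever $p\nmid b$. Therefore
\[ g_n(u^{-n})=\int_{\Z_p^\times}\omega(b)^{n-1}d\mu(b)=\begin{cases}\kappa,&n\equiv1\bmod\phi(p^d),\\0,&\text{otherwise},\end{cases} \]
where $\kappa=(1-1/p)\log u$ has valuation $d-1$.

Now $g_n-g_n(u^{-n})$ is divisible by $u^nX-1$ in $\Lambda$, and $\alpha^n/n!\to0$ in $\Z_p$. So \eqref{units}, \eqref{taylor} and the hypothesis show that
\[ S(X)=\kappa\sum_{n\equiv1\bmod\phi(p^d)}\frac{\alpha^n}{n!\,(u^nX-1)} \]
agrees with some $g\in\Lambda$ at $\zeta_{i-d}$ for all $i\in K$. By conjugation the two agree at every root $z$ of $P=\prod_{i\in K}\varphi_i$. By Lagrange interpolation, $\sum_zg(z)/P'(z)$ is a coefficient of the remainder of $g$ modulo $P$, so it lies in $\Z_p$. On the other hand $\sum_z1/((z-w)P'(z))=-1/P(w)$. It follows that
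\begin{equation}\label{residue}
\kappa\sum_{n\equiv1\bmod\phi(p^d)}\frac{\alpha^n}{n!\,u^nP(u^{-n})}\in\Z_p.
\end{equation}

The valuation of $\varphi_i(u^{-n})$ is $1$ for $i>d$ and $d+v(n)$ for $i=d$. So the term $n=1$ of \eqref{residue}, including the factor $\kappa$, has valuation $k-|K|$ if $d\in K$ and $k+d-1-|K|$ otherwise. Any other term has $n\ge3$ odd, and its valuation exceeds this by
\[ (n-1)k-v(n!)-v(n), \]
where $v(n)$ is omitted if $d\notin K$. We have $v(n)\le v(n!)\le(n-1)/(p-1)$, and when $p=2$ we have $k\ge2$ and $v(n)=0$. So the excess is positive in all the cases allowed. The term $n=1$ must therefore be integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmodd}]
Let $K=\{1,\dots,t\}\setminus I$. The condition in the theorem says that $|K|\le k$ in case (a), and that $|K\setminus\{1\}|\le1$ in case (b). If $p^j\parallel M(F)$ and $I(F)=I$, then $\rho_i(F(\zeta_i))=0$ for all $i\in K$ by Lemma~\ref{vanish}. The condition now follows from Lemma~\ref{shape} and Lemma~\ref{key}, applied to $K$ or to $K\setminus\{1\}$.

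Conversely, if $|K|\le k$ take
\begin{equation}\label{basic}
F_0=x-1+p^{k-|K|}\prod_{i\in K}\Phi_{p^i}(x).
\end{equation}
In the remaining case $p=3$, $k=1$, $K=\{1,l\}$, take $F_0=x-1+\Phi_{3^l}(x)$, which has $F_0(\zeta_1)=1-\zeta_1^2$. In both cases $F_0$ has type $k$, and $y_i=F_0(\zeta_i)/\pi_i$ is a unit of $\Z[\zeta_i]$ for $i\in K$.

The unit $\Psi_u(x^{p^i})/\Psi_u(x^{p^{i-1}})$ of $\cR$ takes at $\zeta_l$ the value $1$ if $l<i$, the value $u$ if $l=i$, and a value in $\Z[\zeta_l]^\times$ if $l>i$. Multiplying $F_0$ by it multiplies the norm of $y_i$ by $u^{\phi(p^i)}\not\equiv1\bmod p^{i+1}$ and leaves the other norms unchanged. So we may assume that for each $i\in I$ the norm of $y_i$ is not $1\bmod p^{i+1}$.

Every ray class contains primes of degree one. Hence for $i\in I$ there is a $\beta_i\equiv y_i\bmod p^{t+1}$ in $\Z[\zeta_i]$ with prime norm $q_i$, and then $p^i\parallel q_i-1$. Put $\beta_i=y_i$ for $i\in K$ and apply Lemma~\ref{glue}.
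\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtwo}]
Let $K=\{2,\dots,t\}\setminus I$. The condition says that $|K|\le k$ if $2\in K$, and that $|K|\le k+1$ otherwise. It is necessary by Lemmas \ref{shape}, \ref{vanish} and~\ref{key}. Taking $I=\emptyset$ and using Kaiblinger's results gives the statement about powers of $2$.

For sufficiency we apply Lemma~\ref{glue}, with $\beta_i$ of prime norm for $i\in I$ and with any admissible $\beta_1$. If $|K|\le k$ we use \eqref{basic}, with $\beta_i=1$ for $i\in K$.

Suppose then that $|K|=k+1\geq3$ and $2\notin K$. Let $z=x^2+x^{-2}$, let $\nn=(2,z)$ be the maximal ideal of $\mathcal O=\Z_2[[z]]$, and let $\mathcal O'=\mathcal O\oplus\mathcal Ox^2\subset\cR$. A bar denotes $x\mapsto x^{-1}$. The element
\[ Q=\prod_{i\in K}\bigl(x^{2^{i-2}}+x^{-2^{i-2}}\bigr) \]
lies in $\nn^3$, vanishes at $\zeta_i$ for $i\in K$, and has $Q(1)=2^{k+1}$. As $h$ runs over $\nn^n\mathcal O'$, the trace $h+\bar h$ runs over $\nn^{n+1}$, while $h\bar h\in\nn^{2n}$. Successive approximation with $n=2,3,\dots$ therefore gives $W\in1+\nn^2\mathcal O'$ with $W\overline W=1+Q$. Then $W(1)\equiv1\bmod4$ and $W(1)^2=1+2^{k+1}$, so $F_0=x-W$ has type $k$.

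Let $i\in K$. By Hilbert's Theorem 90, $W(\zeta_i)=\bar\gamma/\gamma$ for some $\gamma\in\Q_2(\zeta_{i-1})$. The element
\[ \gamma F_0(\zeta_i)/\pi_i=(\zeta_i\gamma-\bar\gamma)/(\zeta_i-1) \]
is fixed by conjugation. Also $\pi_{i-1}$ is a power of $\zeta_i$ times a real element of $\Q(\zeta_i)$. Hence $F_0(\zeta_i)/\pi_i$ is the product of a power of $\zeta_i$ and of $2$-adic units from the completions of the two fields $E=\Q(\zeta_{i-1})$ and $E=\Q(\zeta_i+\zeta_i^{-1})$.

Consider the ray class group of such an $E$ modulo the real places and a high power of $2$. The classes of the primes inert in $\Q(\zeta_i)/E$ form the complement of a subgroup of index two, so they generate the group. Each of our two units can therefore be approximated modulo $\ff_i$ by an integer of $E$ whose prime factors are all inert. If $q$ lies below an inert prime, then some power of $q$ is $1+2^{i-1}$ or $-1$ modulo $2^i$, and so $\chi_i(q)\ne1$. This supplies a $\beta_i$ for which $i\notin I(F)$.
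\end{proof}

\section{Proof of Theorem \ref{thmper}}\label{sec3}

In the rest of the paper $p\ge5$, so $d=1$. Let $\mm=(p,X-1)\subset\Lambda$ and $P_i=\varphi_1\cdots\varphi_i=X^{p^{i-1}}-1$. We write $N_{i/c}$ for the norm from level $i$ to level $c$. Let $\Delta$ be the torsion subgroup of $\Z_p^\times$, and let $\varepsilon=\frac1{p-1}\sum_{b\in\Delta}\omega(b)\sigma_b$ be the idempotent for $\omega^{-1}$. The group $V_i=(1+\pi_i\Z_p[\zeta_i])^\varepsilon$ is a $\Lambda$-module, with $X$ acting as $\sigma_u$.

For $2\le i\le t$, traces of integers from level $i$ to level $i-1$ are divisible by $p$, and $\ff_{i-1}=p\ff_i$ divides $\ff_i^p$. So the norm of an element that is $1\bmod\ff_i$ is $1\bmod\ff_{i-1}$, and the norm induces a map $C_i\to C_{i-1}$. By the \emph{class} of a $p$-adic unit we mean its image under $(\Z[\zeta_i]/\ff_i)^\times\to C_i$.

\begin{lemma}\label{coleman}
\begin{enumerate}[label=(\roman*)]
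\item For each $h\in\Lambda$ there is a $U_h\in\cR^\times$ with $U_h(1)=1$ such that the $U_h(\zeta_i)$ lie in $V_i$, are norm compatible, and satisfy $\rho_i(U_h(\zeta_i))=h[i]$. The map $h\mapsto U_h(\zeta_i)$ induces an isomorphism $\Lambda/P_i\to V_i$.
\item The class map $V_i\to A_i$ is onto, and $|A_i|=p^{\lambda_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use Coleman's theorems \cite[Thms.~2.1.2 and 3.5.1]{CS}. Every norm compatible sequence of local units is $(U(\zeta_i))_{i\ge1}$ for a unique $U\in\cR^\times$. The map $U\mapsto\mu_{\cL U}$ on these series is Galois equivariant. Its kernel consists of the sequences of roots of unity, and its image consists of the measures on $\Z_p^\times$ with $\int b\,d\mu=0$.

Since $\omega^{-1}\ne\omega$, this map is an isomorphism on $\varepsilon$-parts. The transform \eqref{hat} identifies the $\varepsilon$-part of the measures with $\Lambda$. This defines $U_h$, and \eqref{units} gives $\rho_i(U_h(\zeta_i))=h[i]$. We have $U_h(1)=1$ because $\Delta$ fixes the value at $1$.

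By local class field theory, $\Delta$ acts trivially on the cokernel of $N_{i+1/i}$ on units. So $V_{i+1}\to V_i$ is onto, and hence so is $\Lambda\to V_i$. The kernel contains $P_i$. Conversely, if $U_h(\zeta_i)=1$ then $h[c]=0$ for all $c\le i$, so $P_i\mid h$.

(ii) As $B_2=1/6$, Herbrand's theorem \cite[Thm.~6.17]{Washington} shows that the $p$-class group of $\Q(\zeta_1)$ has trivial $\varepsilon$-part. By \cite[Prop.~13.22]{Washington} and Nakayama's lemma, the same holds for every $\Q(\zeta_i)$. A global unit is a root of unity times a real unit, so it has trivial component in $V_i$. Thus $A_i$ is the $\varepsilon$-part of the principal units modulo $\ff_i$.

The group $\Delta$ acts through $\omega^n$ on the $n$th graded piece of the unit filtration, which has order $p$. There are exactly $\lambda_i$ integers $n\equiv-1\bmod p-1$ with $0<n<(t-i)\phi(p^i)+p^{i-1}$.
\end{proof}

We identify $V_i$ with $\Lambda/P_i$. The norms become the natural projections, and $y[c]=\rho_c(N_{i/c}y)$ for $y\in V_i$ and $c\le i$. In particular the norms $A_i\to A_{i-1}$ are onto.

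\begin{lemma}\label{artiad}
Suppose that $y\in\Z[\zeta_c]$ is nonzero and that its norm is divisible by no perissad of level $c$. Then the vector of length $t$ with $\rho_c(y)$ in place $c$ and zeros elsewhere is interpolable.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the $\Z_p$-module of all $z$ such that the vector with $z$ in place $c$ and zeros elsewhere is interpolable. Applying \eqref{units} to the units $1+fE_c$ with $f\in\cR$ shows that $\mathcal B$ contains $\rho_c(1+\ff_c\Z_p[\zeta_c])$. So $\rho_c$ induces a homomorphism $C_c\to\Q_p(\zeta_{c-1})/\mathcal B$. It factors through $A_c$, because the target is a $\Z_p$-module and $\chi_c=\omega^{-1}$ on $\Delta$. Hence $\rho_c(\qq)\in\mathcal B$ whenever $\qq$ lies above a prime $q\equiv1\bmod p^c$ that is not a perissad of level $c$. The other prime factors of $y$ contribute nothing, by Lemma~\ref{vanish}.
\end{proof}

By a \emph{system} we mean a family of Galois stable subgroups $H_i\subseteq C_i$, $1\le i\le t$, with $N_{i/i-1}H_i\subseteq H_{i-1}$. It \emph{attains} $j$ if there is an $F_0\in\cR$ of type $k$ such that the class of $F_0(\zeta_i)/\pi_i$ lies in $H_i$ for every $i$. If $\mathfrak a_i$ are integral ideals in these classes, then they have generators $\beta_i$ as in Lemma~\ref{glue}. Hence
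\begin{equation}\label{attain}
p^jm\in\cS(p^t)\quad\text{whenever $p\nmid m$ and }\prod_{i=1}^t N\mathfrak a_i\ \Big|\ m.
\end{equation}

Given a system, let $J_i$ be the ideal of $h\in\Lambda$ such that the class of $U_h(\zeta_i)$ lies in $H_i$. Then $J_i\subseteq J_{i-1}$ and $\Lambda/J_i\cong A_i/(A_i\cap H_i)$. We write $p^{\ell_i}$ for the order of this group.

\begin{lemma}\label{index}
Suppose that a system does not attain $j$, that $H_i=C_i$ for $i<r$, and that $\ell_r\le t-1$. Then $\ell_{r+c-1}\ge\lambda_c$ for $1\le c\le k$.
\end{lemma}

\begin{proof}
\emph{Step 1: a separating character.} Let $\theta=(1+p^k/\pi_r)^\varepsilon\in V_r$. Since $k\phi(p^r)-1\equiv-1\bmod p-1$, we have $\theta\equiv1+p^k/\pi_r\bmod p^k$. So $\pi_r\theta=\pi_r+p^kf(\zeta_r)$ for some $f\in\Z_p[x]$ with $f(1)$ a unit. Then
\[ F_0=x-1+f(x)\prod_{r<i\le t}\Phi_{p^i}(x) \]
has type $k$, and $F_0(\zeta_i)/\pi_i$ equals $\theta$ for $i=r$ and $1$ for $i>r$.

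Let $Z\subseteq\prod_{i=1}^tV_i$ be the group of tuples $(U(\zeta_i))_i$ with $U=\prod_{e=0}^{t-1}U_{h_e}(x^{p^e})$ and $h_e\in\Lambda$. Consider the tuple with $\theta$ in place $r$ and trivial entries elsewhere. Its image in $\prod\Lambda/J_i$ is not in the image of $Z$, since otherwise some $F_0/U$ would show that the system attains $j$. So there are characters $\xi_i:\Lambda/J_i\to\Q_p/\Z_p$ such that $\xi(y)=\sum_i\xi_i(y_i)$ vanishes on $Z$ and $\xi_r(\theta)\ne0$.

\emph{Step 2: the form of $\xi$.} Let $\Tr$ denote the trace from $\Q_p(\zeta_{c-1})$ to $\Q_p$, with $c$ given by the context. Fourier inversion on the cyclic group of order $p^{n-1}$ shows that
\begin{equation}\label{fourier}
(z_c)_{c\le n}\text{ is interpolable}\iff p^{1-n}\sum_{c\le n}\Tr(g[c]z_c)\in\Z_p\text{ for all }g\in\Lambda.
\end{equation}
For $y\in\prod V_i$ and $0\le e<t$ put
\[ \partial_ey=\bigl(y_{c+e}[c]-y_{c+e-1}[c]\bigr)_{1\le c\le t-e}, \]
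where $y_{c-1}[c]$ means $0$. These vectors determine $y$.

The tuple given by $U_h(x^{p^e})$ has $y_i[c]=p^eh[c]$ if $i\ge c+e$, and $y_i[c]=0$ otherwise. So it has $\partial_ey=(p^eh[c])_c$, and $\partial_{e'}y=0$ for $e'\ne e$. Thus $y\in Z$ if and only if every $p^{-e}\partial_ey$ is interpolable. By \eqref{fourier}, $Z$ is the common kernel of the group of characters
\[ y\longmapsto p^{1-t}\sum_{e=0}^{t-1}\sum_{c=1}^{t-e}\Tr\bigl(g_e[c]\,(\partial_ey)_c\bigr)\bmod\Z_p,\qquad g_e\in\Lambda. \]
By Pontryagin duality, $\xi$ is one of these characters.

Define characters of $\Lambda$ by $\eta_c(h)=p^{1-t}\Tr h[c]\bmod\Z_p$, and let $\Lambda$ act on characters by $(w\eta)(h)=\eta(wh)$. With $w_e=g_e-g_{e+1}$ we obtain
\begin{equation}\label{xi}
\xi_i=\sum_{c=1}^iw_{i-c}\,\eta_c\qquad(1\le i\le t-1).
\end{equation}

\emph{Step 3: $w_0,\dots,w_{r-2}$ lie in $\mm$, and $w_{r-1}$ is a unit.} If $e\le r-2$ then $\xi_{e+1}=0$. Evaluating it at $P_{e+1}/\varphi_1$ gives $p^{1-t+e}w_e[1]\in\Z_p$, so $w_e\in\mm$.

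Both $\theta^p$ and $\sigma_u\theta/\theta$ are $1\bmod p^k$. The traces of their logarithms to a level $c\le r$ are therefore divisible by $p^{k+r-c}=p^{t-c}$. So $p^{t-c}$ divides $g[c]\theta[c]$ for all $g\in\mm$, that is,
\[ v(\theta[c])\ge t-c-1/\phi(p^{c-1}). \]
On the other hand, $(p^{k-1}P_r/\varphi_c)[c]$ has valuation $t-2$ if $c=1$, and $t-c-1+1/(p-1)$ if $c\ge2$. Since $2/(p-1)<1$, we can write
\[ \theta=\sum_{c=1}^rp^{k-1}\frac{P_r}{\varphi_c}f_c\quad\text{in }\Lambda/P_r,\qquad f_1\in\Lambda,\quad f_2,\dots,f_r\in\mm. \]
The terms with $c\ge2$ lie in $\mm^{t-1}$, which is contained in $J_r$ because $\ell_r\le t-1$. Hence $\xi_r(\theta)=p^{-1}w_{r-1}[1]f_1[1]\bmod\Z_p$. This is nonzero, so $w_{r-1}$ is a unit.

\emph{Step 4.} We claim that for $1\le c\le k$ and $f\in\Lambda$,
\begin{equation}\label{claim}
p^{t-c-1}f\in J_{r+c-1}\implies f\in\bigl(p,(X-1)^{p^{c-1}}\bigr).
\end{equation}
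Put $\gamma_n=p^{t-c-1}f\eta_n$ for $1\le n\le t$. Traces from $\Z_p[\zeta_{n-1}]$ lie in $p^{n-2}\Z_p$, so $\gamma_n=0$ for $n\ge c+2$. The element $p^{t-c-1}f$ kills $\xi_r,\dots,\xi_{r+c-1}$, and $\eta_1+\dots+\eta_t=0$ by \eqref{fourier}. Setting $w_e=0$ for $e<0$, we get from \eqref{xi} the $c+1$ equations
\[ \sum_{n=1}^{c+1}w_{r-1+l-n}\,\gamma_n=0\quad(1\le l\le c),\qquad\sum_{n=1}^{c+1}\gamma_n=0. \]
By Step 3 their matrix is triangular modulo $\mm$, with units on the diagonal. So it is invertible over $\Lambda$, and every $\gamma_n$ is zero. By \eqref{fourier}, the relation $\gamma_1+\dots+\gamma_c=0$ says that $(f[n]/p)_{n\le c}$ is interpolable. Thus $f\in(p,P_c)$, which is \eqref{claim}.

\emph{Step 5.} Let $\mathcal M=\Lambda/J_{r+c-1}$. For $0\le b\le t-2$ put $c_b=\min(c,t-1-b)$. If $p^bf\in J_{r+c-1}$, then \eqref{claim} applies with $c_b$ in place of $c$. So $p^b\mathcal M/p^{b+1}\mathcal M$ has dimension at least $p^{c_b-1}$ over $\mathbb F_p$. Summing over $b$,
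\[ \ell_{r+c-1}\ge(t-c)p^{c-1}+\sum_{n=0}^{c-2}p^n=\lambda_c.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmper}]
(a) Let $K$ be the set of $i$ for which $N_i(F)$ is divisible by no perissad of level $i$. By Lemma~\ref{artiad} the vector $(\rho_i(F(\zeta_i)))_{i\in K}$ is interpolable. So $|K|\le k$ by Lemmas \ref{shape} and~\ref{key}.

(b) The condition is necessary by (a). Conversely, let $q\mid m$ be a perissad of level $c$. Since $\lambda_t=\lambda_{t-1}$, the norm $A_t\to A_{t-1}$ is an isomorphism, so we may take $c\le t-1$. Let $H_i$ be generated by the classes of the primes above $q$. This is a system with $\ell_1\le\lambda_1=t-1$ and $\ell_c<\lambda_c$. By Lemma~\ref{index} with $r=1$, it attains $2t-1$. Now \eqref{attain} applies with each $N\mathfrak a_i$ a power of $q$.
\end{proof}

\section{Proof of Theorem \ref{thmcount}}\label{sec4}

\begin{lemma}\label{squarefree}
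If $M(F)=p^jm$ with $m$ squarefree and prime to $p$, then $m$ has a prime factor in $\mathcal P_j$.
\end{lemma}

\begin{proof}
As in \cite[Lem.~2.4]{MP}, define $g\in\Z[x]$ by $g(x^p)=\prod_{z^p=1}F(zx)$, so that $g\equiv F\bmod p$. The polynomial $F+\Phi_{p^t}\cdot(g-F)/p$ takes the value $F(1)N_1(F)$ at $1$, the value $N_{c+1/c}F(\zeta_{c+1})$ at $\zeta_c$ for $1\le c<t$, and the value $F(\zeta_t)$ at $\zeta_t$. It has type $k+1$. After $r-1$ such steps we reach a polynomial $G$ of type $t-1$ with
\[ G(\zeta_c)=N_{i/c}F(\zeta_i),\qquad i=\min(r+c-1,t). \]
By Lemma~\ref{key}, the vector $(\rho_c(G(\zeta_c)))_{c\le t}$ is not interpolable. The vector $(\rho_c(N_{t/c}F(\zeta_t)))_{c\le t}$ is interpolable, by Lemma~\ref{coleman}(i) applied to the component of $F(\zeta_t)/\pi_t$ in $V_t$. These two vectors agree in the places $c>k$.

By Lemma~\ref{artiad}, there is therefore a $c\le k$ and a perissad $q$ of level $c$ dividing $N_{r+c-1}(F)$ or $N_t(F)$. Since $q^2\nmid m$, the prime $q$ has residue degree one in the corresponding field. So $q\equiv1\bmod p^{r+c-1}$.
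\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcount}]
Sort the primes of $\mathcal P_j$ by the least $c$ in their definition. Those belonging to $c$ are the $q\equiv1\bmod p^{r+c-1}$ whose primes have nontrivial component in $A_c$ and, if $c>1$, trivial component in $A_{c-1}$. The map $C_{r+c-1}\to A_c$ is onto. So by the Chebotarev density theorem and Lemma~\ref{coleman}, these primes have density equal to the $c$th term of $\delta_j$ in \eqref{delta}.

By Wirsing's theorem \cite{Wirsing}, there are $\gg Y/(\log Y)^{\delta_j}$ squarefree $m\le Y$ with no prime factor in $\mathcal P_j\cup\{p\}$. With Lemma~\ref{squarefree} this gives the lower bound.

For the upper bound let $L$ be the compositum of the ray class fields of the $C_i$, a Galois extension of $\Q$. The Frobenius class in $L$ of a prime $q\ne p$ determines whether $q\equiv1\bmod p^i$. If so, it also determines the classes in $C_i$ of the primes above $q$. Put $B=\sum_i|C_i|$. Given $m$ prime to $p$, call a Frobenius class \emph{frequent} if at least $B$ prime factors of $m$ belong to it, and \emph{rare} otherwise.

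Let $H_i$ be generated by the classes of the primes above those $q\equiv1\bmod p^i$ whose Frobenius class is frequent. This is a system. Each element of $H_i$ is a product of at most $|C_i|$ of these generators. So any element of $\prod H_i$ is represented by integral ideals $\mathfrak a_i$ with $\prod N\mathfrak a_i\mid m$.

Now suppose that $p^jm\notin\cS(p^t)$. By \eqref{attain} the system does not attain $j$. We claim that the primes in rare classes have density at least $\delta_j$. Note first that \eqref{delta} and $\lambda_1=t-1$ give
\begin{equation}\label{crude}
\delta_j<\frac{1-p^{1-t}}{\phi(p^r)}+\frac{p^{1-t}}{\phi(p^{r+1})}<\frac{1-p^{-t}}{\phi(p^r)}.
\end{equation}
If $H_i\ne C_i$ for some $i<r$, then at least half of the primes $1\bmod p^i$ lie in rare classes. The density is then at least $1/(2\phi(p^{r-1}))>\delta_j$.

Assume therefore that $H_i=C_i$ for all $i<r$, and put $J_{r-1}=\Lambda$ and $\ell_{r-1}=0$. For $r\le i\le t-1$ consider the $q\equiv1\bmod p^i$ whose primes map to nonzero elements of $J_{i-1}/J_i$ under $C_i\to A_i\to\Lambda/J_i$. These sets are disjoint, and their members lie in rare classes. Their total density is
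\begin{equation}\label{sum}
\sum_{i=r}^{t-1}\frac{p^{-\ell_{i-1}}-p^{-\ell_i}}{\phi(p^i)}.
\end{equation}
If $\ell_r\ge t$, the first term exceeds $\delta_j$ by \eqref{crude}. Otherwise Lemma~\ref{index} gives $\ell_{r+c-1}\ge\lambda_c$ for $1\le c\le k$. The sum \eqref{sum} increases with each of $\ell_r,\dots,\ell_{t-1}$, so it is at least $\delta_j$. This proves the claim.

Hence every such $m$ has at most $\beta=B[L:\Q]$ prime factors in one of finitely many sets $\mathcal T$, each a union of Frobenius classes of density at least $\delta_j$. Let $\nu(m)$ be the number of distinct prime factors of $m$ in $\mathcal T$. The standard bound for nonnegative multiplicative functions \cite[Thm.~01]{HT} and the Chebotarev theorem give, uniformly for $0<z\le1$,
\[ \sum_{m\le Y}z^{\nu(m)}\ll\frac Y{\log Y}\exp\Bigl(\sum_{q\le Y}\frac{z^{\nu(q)}}q\Bigr)\ll\frac{Y}{(\log Y)^{(1-z)\delta_j}}. \]
Taking $z=1/\log\log Y$, we see that the number of $m\le Y$ with $\nu(m)\le\beta$ is $\ll Y(\log\log Y)^\beta/(\log Y)^{\delta_j}$.
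\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} J. Coates and R. Sujatha, \emph{Cyclotomic Fields and Zeta Values}, Springer, 2006.

\bibitem{Coleman} R. F. Coleman, \emph{Division values in local fields}, Invent. Math. \textbf{53} (1979), 91--116.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge Univ. Press, 1988.

\bibitem{Kaiblinger} N. Kaiblinger, \emph{Progress on Olga Taussky-Todd's circulant problem}, Ramanujan J. \textbf{28} (2012), 45--60.

\bibitem{KM} M. A. Kervaire and M. P. Murthy, \emph{On the projective class group of cyclic groups of prime power order}, Comment. Math. Helv. \textbf{52} (1977), 415--452.

\bibitem{Laquer} H. T. Laquer, \emph{Values of circulants with integer entries}, in A Collection of Manuscripts Related to the Fibonacci Sequence, Fibonacci Assoc., 1980, 212--217.

\bibitem{MP} M. J. Mossinghoff and C. Pinner, \emph{Prime power order circulant determinants}, Illinois J. Math. \textbf{67} (2023), 333--362. Numbering follows arXiv:2205.12439.

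\bibitem{MP27} M. J. Mossinghoff and C. Pinner, \emph{The integer group determinants for the abelian groups of order 27}, arXiv:2611.32806.

\bibitem{Newman1} M. Newman, \emph{On a problem suggested by Olga Taussky-Todd}, Illinois J. Math. \textbf{24} (1980), 156--158.

\bibitem{Newman2} M. Newman, \emph{Determinants of circulants of prime power order}, Linear and Multilinear Algebra \textbf{9} (1980), 187--191.

\bibitem{Oliver} R. Oliver, \emph{Class groups of cyclic $p$-groups}, Mathematika \textbf{30} (1983), 26--57.

\bibitem{Panraksa} C. Panraksa, \emph{Bernoulli numbers and the integer group determinants of $C_p\times C_p$}, arXiv:2610.15262.

\bibitem{Trafford} P. Trafford, \emph{Norms of ideals in direct sums of number fields and applications to the circulants problem of Olga Taussky-Todd}, thesis, University of Glasgow, 1992.

\bibitem{Washington} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

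\bibitem{Wirsing} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. \textbf{143} (1961), 75--102.

\bibitem{YY} Y. Yamaguchi and N. Yamaguchi, \emph{Integer circulant determinants of order 16}, arXiv:2204.05014.

\end{thebibliography}

\end{document}
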